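\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\begin{document}
\centerline{\large\bf A short proof of the cascade of periodic sinks}
\centerline{\large\bf near a homoclinic tangency to a saddle-node}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Gonchenko, Gordeeva, Lukjanov and Ovsyannikov on the
stability domains of single-round periodic orbits near a quadratic homoclinic tangency to a
saddle-node. The passage near the saddle-node is never computed. It is controlled by one distortion
estimate along one orbit of a one-dimensional map. The same estimate applies whether the fixed point
is split, degenerate or absent.
\end{abstract}

\section{Introduction}

The orbits that stay near a transverse homoclinic orbit of a hyperbolic fixed point form a hyperbolic
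set \cite{Sh67}. Stable periodic orbits can appear when either transversality or hyperbolicity is lost.
The first case, a quadratic tangency to a saddle, goes back to Gavrilov and Shilnikov \cite{GaS73}.
The second, a transverse homoclinic orbit to a saddle-node, goes back to Lukjanov and Shilnikov
\cite{LukSh78}. Both degeneracies occur together at certain points on the boundaries of Arnold tongues,
during the breakdown of an invariant curve \cite{AfSh83,NPT}.

This codimension two bifurcation was described by Gonchenko, Gordeeva, Lukjanov and Ovsyannikov
\cite{GGLO}. Their main theorem, Theorem~\ref{thm:main} below, gives an infinite sequence of
stability domains of single-round periodic orbits in the parameter plane. We know of no other proof
of it. The later paper \cite{GG24} allows a fixed point of any finite order of degeneracy, but it
treats tangencies in dimension two and in one-parameter families that preserve the degeneracy.

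Most of the work in \cite{GGLO} goes into a formula for the $k$-th iterate of the map near the
saddle-node. The passage time is compared with $\int dy/(\mu_2+y^2)$, which leads to three expressions
according to the sign of $\mu_2$. The correction terms and their derivatives are estimated following
\cite{ST00}, and the stable coordinates are found from a boundary value problem \cite{GS93}.
Another standard way to control such a passage is to embed the central map in a flow, see
\cite{NPT,DRV,HY}.

The present proof needs none of this. It has two steps.
\begin{itemize}
\item We fix the splitting parameter $\mu_1$ and vary the saddle-node parameter $\mu_2$. The central
map increases with $\mu_2$, so the intermediate value theorem gives a value at which the tip of the
folded unstable manifold comes back to the level of the tangency after $k$ steps.
\item We rescale at every point of this one orbit. Each step becomes a translation plus an error, and
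the error is bounded by a small multiple of the length of the step. The lengths have a bounded sum,
so the total error is small however large $k$ is.
\end{itemize}
The return map is then close to the parabola map. The disjointness of the domains and their limit
position come from the same construction.

The ingredients are known. Rescaling to the parabola near a homoclinic tangency is used in
\cite{TLY86} and in \cite{GGLO}. Centring a periodic window at a superstable orbit, and scaling it by
the derivatives along that orbit, is an idea of Yorke, Grebogi, Ott and Tedeschini-Lalli \cite{YGOT}
and of Eckmann and Epstein \cite{EE}. Parameter values indexed by the passage time through a saddle-node
are common in one-dimensional dynamics \cite{MK,HY}. The distortion estimate is Denjoy's argument, see
\cite[Ch.~I]{dMvS}. Our contribution is to show that these suffice for the whole two-parameter diagram.
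We quote only the reduction theorem, which is also the starting point of \cite{GGLO}, and the textbook
conditions for saddle-node and period-doubling bifurcations.

\section{Statement of the problem and main results}

Let $f_0$ be a $C^r$-diffeomorphism, $r\ge4$, of a manifold of dimension $n+1\ge2$. We make the
assumptions of \cite{GGLO}.

{\bf A.} $f_0$ has a fixed point $O$ with one multiplier equal to $1$ and $n$ multipliers inside the
unit circle. The first Lyapunov value at $O$ is non-zero.

{\bf B.} The unstable manifold $W^u(O)$ is quadratically tangent to the strong stable manifold
$W^{ss}(O)$ along a homoclinic orbit $\Gamma_0$.

Let $f_\mu$, $\mu=(\mu_1,\mu_2)$, be a $C^r$-family through $f_0$, transverse to the codimension two
surface defined by {\bf A} and {\bf B}. The parameter $\mu_1$ splits the tangency and $\mu_2$ unfolds
the saddle-node. Both are defined precisely in Section~\ref{sec:maps}.

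Fix a small neighbourhood $U$ of $O\cup\Gamma_0$. It consists of a neighbourhood $U_0$ of $O$ and
of neighbourhoods $V_i$ of the finitely many points of $\Gamma_0$ outside $U_0$. A periodic orbit in
$U$ is {\em single-round} if it has exactly one point in each $V_i$. The same term is used for
homoclinic orbits. The first theorem is elementary, and serves to introduce the curves $L_+$ and $L_h$.

\begin{thm}\label{thm:curves}
For small $\mu$, the map $f_\mu$ has in $U_0$ no fixed points if $\mu_2>0$, a saddle-node on the line
$L_+=\{\mu_2=0\}$, and a saddle $O_1$ and a node $O_2$ if $\mu_2<0$. The saddle has a single-round
orbit of quadratic homoclinic tangency exactly on a curve
$$L_h:\quad \mu_2=-\mu_1^2+O(\mu_1^3),\qquad \mu_1>0 .$$
\end{thm}

Thus $L_h\cup(L_+\cap\{\mu_1\le0\})$ is the graph of a function $\mu_2=m_\infty(\mu_1)$.
The main result is Theorem~2 of \cite{GGLO}, which we prove in the following form.

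\begin{thm}\label{thm:main}
For every sufficiently small $\delta>0$ there is $\bar k$ such that the following holds in the square
$Q=\{|\mu_1|<\delta,\ |\mu_2|<\delta\}$.

$1)$ There are pairwise disjoint domains $\triangle_k\subset Q$, $k\ge\bar k$, such that $f_\mu$ has an
asymptotically stable single-round periodic orbit for every $\mu\in\triangle_k$.

$2)$ The boundary of $\triangle_k$ in $Q$ consists of two $C^1$-curves
$L_k^\pm=\{\mu_2=\ell_k^\pm(\mu_1)\}$. The orbit undergoes a saddle-node bifurcation on $L_k^+$ and a
period-doubling bifurcation on $L_k^-$. Both are non-degenerate and generically unfolded.

$3)$ As $k\to\infty$, the domains $\triangle_k$ accumulate to $L_h\cup(L_+\cap\{\mu_1\le0\})$.
More precisely, $|\ell_k^\pm(\mu_1)-m_\infty(\mu_1)|\le {\rm const}/k$ for $|\mu_1|<\delta$.
\end{thm}

\section{Properties of the local and global maps}\label{sec:maps}

We use the reduction theorem, that is, the existence of a $C^r$ centre manifold and a $C^{r-1}$ strong
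stable foliation (\cite{HPS,Luk79}, \cite[Ch.~5]{book}). It states that near $O$ there are coordinates
$(x,y)\in\mathbb R^n\times\mathbb R$, of class $C^{r-1}$ jointly with the parameters, in which the
{\em local map} $T_0=f_\mu|_{U_0}$ is
\begin{equation}\label{eq:T0}
\bar x=\Phi(x,y,\mu),\qquad \bar y=h(y,\mu)=y+g(y,\mu),\qquad \Phi(0,y,\mu)\equiv0,
\end{equation}
with $\Phi\in C^{r-1}$ and $h\in C^r$.

By {\bf A} we can scale $y$ so that $g_{yy}(0,0)=2$. Move the origin of $y$ to the minimum point of
$g(\cdot,\mu)$, and let $\mu_2$ be the minimum value. Then $\Phi$ and $g$ are of class $C^3$, and
\begin{equation}\label{eq:g}
g(0,\mu)=\mu_2,\qquad g_y(0,\mu)=0 .
\end{equation}
Choose a suitable Euclidean norm for $x$ and take $U_0=\{\|x\|<b,\ |y|<b\}$ with $b$ small. Then on the
closure of $U_0$, for small $\mu$,
\begin{equation}\label{eq:bounds}
\|\Phi_x\|\le\lambda,\qquad \tfrac12\le h_y\le\gamma,\qquad g_{yy}>0,
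\end{equation}
where the constants satisfy $1<\gamma<2$ and $0<\lambda\gamma^3<1$.

Take points $M^+=(x^+,0)$ and $M^-=(0,y^-_0)$, $y_0^->0$, of $\Gamma_0$ in $U_0$, with
$M^+=f_0^q(M^-)$. The {\em global map} $T_1=f_\mu^q$ sends a small neighbourhood $\Pi^-$ of $M^-$ into a
small neighbourhood $\Pi^+\subset U_0$ of $M^+$. We write it as
$$x_0=F(x,y,\mu),\qquad y_0=G(x,y,\mu),\qquad F,G\in C^3 .$$
By {\bf B}, the function $G(0,\cdot,\mu)$ has a non-degenerate critical point $y^-(\mu)$, of class
$C^2$, with $y^-(0)=y_0^-$. As in \cite{GGLO}, let $\mu_1$ be its critical value. This is a $C^3$
function of the parameters, since its gradient $G_\mu(0,y^-(\mu),\mu)$ is $C^2$. The transversality of
the family means that $(\mu_1,\mu_2)$ are coordinates on the parameter plane. At the point
$(0,y^-(\mu),\mu)$ we now have
\begin{equation}\label{eq:G}
G=\mu_1,\qquad G_y=0,\qquad G_{\mu_2}=0,\qquad G_{yy}=2d(\mu)\ne0 .
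\end{equation}
The third equality follows by differentiating the first and using the second.

By (\ref{eq:g}), $g_{\mu_2}(0,\mu)=1$. Fix $a\in(0,b)$ such that, for small $\mu$,
\begin{equation}\label{eq:mono}
g_{\mu_2}(y,\mu)\ge\tfrac12\qquad\mbox{for } |y|\le a .
\end{equation}
We may assume that $y_0^-<a$. Indeed, replacing $M^-$ by its preimage replaces $G(0,y,\mu)$ by
$G(0,h(y,\mu),\mu)$, and this does not change $\mu_1$.

From now on $|\mu_1|\le\delta$ and $k\ge\bar k$, where $\delta$ is small and $\bar k$ is large.
The letter $C$ denotes positive constants independent of $k$, $\mu$, $\delta$ and $\bar k$.
We write $h^k$ for the $k$-th iterate of $h(\cdot,\mu)$.

The first lemma finds a central curve for $\triangle_k$. On this curve the critical value $\mu_1$
is mapped to the critical point $y^-(\mu)$ in $k$ steps.

\begin{lem}\label{lem:centre}
There is a $C^1$-function $m_k(\mu_1)$, with $0<m_k-m_\infty<4a/k$, such that for
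$\mu=(\mu_1,m_k(\mu_1))$ the points $z_j=h^j(\mu_1,\mu)$ satisfy
$$\mu_1=z_0<z_1<\dots<z_k=y^-(\mu).$$
For this $\mu$ put $P_k=1$ and
$$P_j=\prod_{i=j}^{k-1}h_y(z_i,\mu),\qquad D=P_0,\qquad
E=\frac{\partial h^k}{\partial\mu_2}(z_0,\mu).$$
Then
\begin{equation}\label{eq:key}
\sum_{j=0}^k\frac1{P_j}\le C,\qquad \frac1D\le C\Bigl(\delta+\frac1k\Bigr),\qquad
E\ge\frac14\max_{0\le j\le k}P_j,\qquad E\ge\frac kC .
\end{equation}
\end{lem}

Set $\alpha=-1/(dD)$, with $d$ evaluated on the central curve. By (\ref{eq:key}), $|\alpha|$ is as small
as we wish once $\delta$ is small and $\bar k$ is large. It is the only small quantity in the proof.
For fixed $k$ and $\mu_1$, we replace $\mu_2$ by a parameter $M$ defined by
\begin{equation}\label{eq:M}
\mu_2=m_k+\frac{\alpha M}{E},\qquad |M|\le1 .
\end{equation}
The $C^3$-norm of a function is the largest supremum of its partial derivatives of orders $0$ to $3$.
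We denote by $O_3(\beta)$ a function whose $C^3$-norm, in the variables specified, is at most $C|\beta|$.
The second lemma says that near the central orbit the local map is almost affine.

\begin{lem}\label{lem:local}
Let $\|x_0\|<b$ and $y_0=\mu_1+\alpha u/D$ with $|u|\le5$, and let $\mu_2$ be given by $(\ref{eq:M})$.
Then the points $(x_j,y_j)=T_0^j(x_0,y_0)$, $0\le j\le k$, lie in $U_0\cap\{|y|\le a\}$.
As functions of $(x_0,u,M)$,
$$x_k=O_3(\alpha^3),\qquad y_k=z_k+\alpha\bigl(u+M+O_3(\alpha)\bigr).$$
\end{lem}

These lemmas are proved in Sections~\ref{sec:centre} and~\ref{sec:local}.

\subsection{Proof of Theorem~\ref{thm:curves}}

The fixed points of $T_0$ are the points $(0,y)$ with $g(y,\mu)=0$. The function $g(\cdot,\mu)$ is
strictly convex with minimum $g(0,\mu)=\mu_2$, which gives the first assertion. For $\mu_2<0$ the saddle
is $O_1=(0,y_*)$, where $y_*$ is the positive zero of $g$. Its local stable manifold is $\{y=y_*\}$, and
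its local unstable manifold lies on $\{x=0\}$. By (\ref{eq:G}), the curve $T_1\{x=0\}$ is tangent to
$\{y=y_*\}$ exactly when $\mu_1=y_*$, and the tangency is quadratic. So $L_h$ is given by
$g(\mu_1,\mu)=0$, $\mu_1>0$. Since $g=\mu_2+y^2(1+O(|y|+|\mu|))$, the implicit function theorem yields
the stated equation. \hfill$\square$

\medskip
In particular, for both signs of $\mu_1$,
\begin{equation}\label{eq:minf}
\mbox{if }\ \mu_2=m_\infty(\mu_1),\ \mbox{ then }\ g(\max\{\mu_1,0\},\mu)=0\ \mbox{ and }\
g(y,\mu)\ge0\ \mbox{ for }\ \mu_1\le y\le a .
\end{equation}

\section{The first return maps and their bifurcations}

We take the first return map on $\Pi^-$, namely $R_k=T_0^kT_1$. It is conjugate by $T_1$ to the map
$T_1T_0^k$ used in \cite{GGLO}. The orbit of a fixed point of $R_k$ follows $\Gamma_0$ for $q$ steps and
then spends $k$ steps in $U_0$, so it is single-round.

\begin{lem}\label{lem:resc}
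Put $x=|\alpha|^{5/2}X$ and $y=z_k+\alpha Y$, and let $\mu_2$ be given by $(\ref{eq:M})$. For
$\|X\|\le1$, $|Y|\le2$, $|M|\le1$ the map $R_k$ is defined and, as a function of $(X,Y,M)$, has the form
\begin{equation}\label{eq:parabola}
\bar X=O_3(|\alpha|^{1/2}),\qquad \bar Y=M-Y^2+O_3(|\alpha|^{1/2}).
\end{equation}
\end{lem}

Lemma~\ref{lem:resc} is proved in Section~\ref{sec:resc}. We now deduce Theorem~\ref{thm:main}.

\medskip
{\bf The stable orbit.} The fixed points of the map $\bar X=0$, $\bar Y=M-Y^2$ form the curve $X=0$,
$M=Y+Y^2$. For $|Y|\le0.6$ this curve lies inside the domain of Lemma~\ref{lem:resc}. The fixed point
equations are non-degenerate with respect to $(X,M)$. Hence, for small $\alpha$, the map
(\ref{eq:parabola}) has a $C^1$-close curve of fixed points $X=X(Y)$, $M=M(Y)$, $|Y|\le0.6$. Along it the
Jacobian matrix is $C^1$-close to ${\rm diag}(0,\dots,0,-2Y)$.

For $|Y|\le1/4$ all multipliers are therefore inside the unit circle. For $1/4\le|Y|\le0.6$ there are
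$n$ multipliers close to zero and a simple real multiplier $s(Y)$, which is $C^1$-close to $-2Y$.
So $s=1$ at a unique point $Y_{sn}$, close to $-1/2$, and $s=-1$ at a unique point $Y_{pd}$, close to
$1/2$. For $Y_{sn}<Y<Y_{pd}$ all multipliers are inside the unit circle. On this interval $M'(Y)\ne0$,
since otherwise $(X'(Y),1)$ would be an eigenvector with eigenvalue $1$. Thus we obtain a stable fixed
point for every $M$ between $M_{sn}=M(Y_{sn})$ and $M_{pd}=M(Y_{pd})$. These two numbers are close to
$-1/4$ and $3/4$. Put
\begin{equation}\label{eq:ell}
\ell_k^+=m_k+\frac{\alpha M_{sn}}E,\qquad \ell_k^-=m_k+\frac{\alpha M_{pd}}E,
\end{equation}
and let $\triangle_k$ be the open region between the graphs of $\ell_k^\pm$ over $|\mu_1|<\delta$.

\medskip
{\bf The boundaries.} Let $\psi(Y,M)$ be the restriction of (\ref{eq:parabola}) to the centre manifold
of the bifurcating point. The conditions for a non-degenerate, generically unfolded bifurcation are
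\cite[Ch.~4,~5]{Kuz}
$$\psi_{YY}\ne0,\quad \psi_M\ne0\quad\mbox{at } s=1;\qquad
\tfrac12\psi_{YY}^2+\tfrac13\psi_{YYY}\ne0,\quad \frac{ds}{dM}\ne0\quad\mbox{at } s=-1 .$$
As the other multipliers stay near zero, these four numbers depend continuously on the $3$-jet of the
family. For $M-Y^2$ they equal $-2$, $1$, $2$ and $-1$. Hence they are non-zero for (\ref{eq:parabola}).

The quantities $m_k$, $z_k$, $\alpha$ and $E$ are $C^1$ in $\mu_1$. So the map (\ref{eq:parabola}) and
its Jacobian matrix are $C^1$ in $(X,Y,M,\mu_1)$. By the implicit function theorem, $M_{sn}$ and
$M_{pd}$ are $C^1$ in $\mu_1$, and therefore so are $\ell_k^\pm$.

\medskip
{\bf Disjointness.} Since $h$ is increasing and $h(y_0^-,0)>y_0^-$, we can fix, independently of
$\delta$ and $\bar k$, a short closed interval $I\subset(0,a)$ centred at $y_0^-$ such that
$h(y,\mu)>\max I$ for $\min I\le y\le a$ and small $\mu$. An orbit of $h$ visits $I$ at most once while
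it stays in $[-a,a]$. If $\mu\in\triangle_k$, then Lemma~\ref{lem:local} with $u=0$ shows that the orbit
of the point $\mu_1$ stays in $[-a,a]$ up to time $k$, and is in $I$ at time $k$. So $\mu$ determines $k$.

\medskip
{\bf Accumulation.} By Lemma~\ref{lem:centre} and (\ref{eq:ell}),
$$|\ell_k^\pm-m_\infty|\le\frac{4a}k+\frac{|\alpha|}E\le\frac Ck .$$
Since $|m_\infty|\le C\delta^2$, this also shows that $\triangle_k$, $L_k^+$ and $L_k^-$ lie in $Q$ when
$\bar k$ is large. Theorem~\ref{thm:main} is proved. \hfill$\square$

\begin{rem}
{\rm By (\ref{eq:ell}), the width of $\triangle_k$ in the direction of $\mu_2$ is approximately
$1/(|d|DE)$. The curve $L_k^+$ is the boundary with the larger $\mu_2$ when $d>0$, and with the smaller
$\mu_2$ when $d<0$. The next section shows that $1/D$ is comparable to $g(\mu_1,\mu)$. For fixed
$\mu_1<0$ this tends to about $\mu_1^2$, and not to zero, as $k\to\infty$. This is why we take $\delta$
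small as well as $\bar k$ large.}
\end{rem}

\section{Proof of Lemma~\ref{lem:centre}}\label{sec:centre}

Fix $\mu_1$ and let $\mu_2=m_\infty(\mu_1)+t$, where $0\le t\le4a/k$. So that all iterates are defined,
replace $g(y,\mu)$ by $g(a,\mu)$ for $y>a$. The map $h$ remains continuous and increasing. By
(\ref{eq:mono}) and (\ref{eq:minf}), $g\ge t/2$ for all $y\ge\mu_1$. Consider the continuous function
$$H(t)=h^k(\mu_1,\mu)-y^-(\mu).$$
At $t=0$ the orbit of $\mu_1$ cannot pass the fixed point $\max\{\mu_1,0\}$, so $H<0$. At $t=4a/k$ we have
$h^k(\mu_1,\mu)\ge\mu_1+2a>a$, so $H>0$. Hence $H$ has a zero in $(0,4a/k)$.

Take any such zero. The points $z_0,\dots,z_k$ increase strictly from $\mu_1$ to $y^-(\mu)<a$, so the
modification of $g$ does not affect them. Let $g_j=g(z_j,\mu)>0$. For $j<k$ we have $g_j=z_{j+1}-z_j$, and
$$g_{j+1}=h(z_{j+1},\mu)-h(z_j,\mu)=h_y(\xi_j,\mu)\,g_j\qquad\mbox{for some }\xi_j\in(z_j,z_{j+1}).$$
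The function $\log h_y$ is Lipschitz. Therefore
$$\Bigl|\log\frac{g_k}{g_j}-\log P_j\Bigr|
\le\sum_{i=j}^{k-1}\bigl|\log h_y(\xi_i,\mu)-\log h_y(z_i,\mu)\bigr|\le C(z_k-z_j)\le C .$$
The number $g_k$ is close to $g(y_0^-,0)>0$, and so
$$C^{-1}g_j\le 1/P_j\le Cg_j .$$
Summing over $j$ gives the first inequality in (\ref{eq:key}). The second follows from
$g_0=g(\mu_1,\mu)\le C|\mu|\le C(\delta+1/k)$. By the chain rule and (\ref{eq:mono}),
\begin{equation}\label{eq:E}
E=\sum_{j=0}^{k-1}P_{j+1}\,g_{\mu_2}(z_j,\mu)\ge\tfrac12(P_1+\dots+P_k).
\end{equation}
The last two inequalities in (\ref{eq:key}) follow, because $P_0\le2P_1$ and $P_j\ge1/C$.

Finally, $H'=E-\partial y^-/\partial\mu_2>0$ at every zero of $H$ when $\bar k$ is large. Hence the zero is
unique, and it is $C^1$ in $\mu_1$ by the implicit function theorem. The corresponding value of $\mu_2$ is
$m_k(\mu_1)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

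{\bf The central coordinate.} Put $y_j=z_j+\alpha u_j/P_j$, so that $u_0=u$ and $y_k=z_k+\alpha u_k$.
Expand $h$ to first order at $y=z_j$, $\mu_2=m_k$, and multiply by $P_{j+1}/\alpha$. The equation
$y_{j+1}=h(y_j,\mu)$ becomes
\begin{equation}\label{eq:step}
u_{j+1}=u_j+p_jM+\rho_j(u_j,M),\qquad p_j=\frac{P_{j+1}\,g_{\mu_2}(z_j,\mu_1,m_k)}E,
\end{equation}
where $\rho_j$ vanishes at the origin together with its first derivatives. By (\ref{eq:E}), the $p_j$ are
positive and their sum is $1$.

Consider $\rho_j$ on the rectangle $|u_j|\le7$, $|M|\le1$. By (\ref{eq:key}), both scale factors
$|\alpha|/P_j$ and $|\alpha|/E$ are at most $4|\alpha|/P_j\le C|\alpha|$. In particular $|y_j|\le a$ on this
rectangle. The second and third derivatives of $\rho_j$ are at most
$C(P_{j+1}/|\alpha|)(|\alpha|/P_j)^2$, and $P_{j+1}\le2P_j$. Hence
\begin{equation}\label{eq:rho}
\|\rho_j\|_{C^3}\le C|\alpha|/P_j .
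\end{equation}

We claim that each $u_j$, as a function of $(u,M)$, has $C^3$-norm at most $7$. This is true for $j=0$.
Suppose that it holds for all $i<j$. Adding the equations (\ref{eq:step}), we get
$$u_j=u+(p_0+\dots+p_{j-1})M+\sum_{i<j}\rho_i(u_i,M).$$
By the chain rule, (\ref{eq:rho}) and (\ref{eq:key}), the last sum has $C^3$-norm at most
$C|\alpha|\sum_i1/P_i\le C|\alpha|$, with a constant independent of $j$. For small $\alpha$ this is less
than $1$, so $\|u_j\|_{C^3}\le5+1+1$. The claim follows. For $j=k$ the same formula gives
$u_k=u+M+O_3(\alpha)$.

\medskip
{\bf The stable coordinates.} By (\ref{eq:T0}) and (\ref{eq:bounds}), $\|x_j\|\le\lambda^j\|x_0\|$, so
the orbit stays in $U_0$. Let $N_j^l$ be the $C^l$-norm of $x_j$ as a function of $(x_0,u,M)$. We show by
induction on $l=0,1,2,3$ that
\begin{equation}\label{eq:N}
N_j^l\le C\bigl((j+1)^l\lambda^j+|\alpha|^3\bigr),\qquad 0\le j\le k .
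\end{equation}
The case $l=0$ has just been checked. By the first part of the proof, the derivatives of $y_j$ and $\mu_2$
of orders $1$ to $3$ are at most $C|\alpha|$. Apply a partial derivative $\partial$ of order $l\ge1$ to
$x_{j+1}=\Phi(x_j,y_j,\mu)$. Besides $\Phi_x\,\partial x_j$, the chain rule gives terms of three kinds.
\begin{itemize}
\item Terms containing a derivative of $x_j$ of order between $1$ and $l-1$. Their other factors are
bounded by the induction hypothesis, so they are at most $CN_j^{l-1}$.
\item Terms containing a first or second derivative of $\Phi$ in $(y,\mu_2)$ alone. Such a derivative is
$C^1$ and vanishes at $x=0$, so these terms are at most $C\|x_j\|\le CN_j^{l-1}$.
\item For $l=3$, a third derivative of $\Phi$ in $(y,\mu_2)$, multiplied by three first derivatives of
$(y_j,\mu_2)$. These terms are at most $C|\alpha|^3$.
\end{itemize}
Thus $\|\partial x_{j+1}\|\le\lambda\|\partial x_j\|+CN_j^{l-1}+C|\alpha|^3$, with $\|\partial x_0\|\le1$.
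Iterating this inequality gives (\ref{eq:N}).

Since $\lambda\gamma^3<1$ and $D\le\gamma^k$, we have
$(k+1)^3\lambda^k\le C\gamma^{-3k}\le CD^{-3}\le C|\alpha|^3$. Hence $x_k=O_3(\alpha^3)$.
\hfill$\square$

\section{Proof of Lemma~\ref{lem:resc}}\label{sec:resc}

Expand $G$ to second order at $x=0$, $y=z_k$, $\mu_2=m_k$, where (\ref{eq:G}) holds. The increments of the
three arguments are $|\alpha|^{5/2}X$, $\alpha Y$ and $\alpha M/E$. By (\ref{eq:key}),
$|\alpha|/E\le4|\alpha|/D\le C\alpha^2$. The term linear in $X$ is $O_3(|\alpha|^{5/2})$, and the other
linear terms vanish. The quadratic terms other than $d\alpha^2Y^2$ are $O_3(\alpha^3)$, and so is the
remainder. Hence
$$y_0=\mu_1+d\alpha^2Y^2+O_3(|\alpha|^{5/2}).$$
Since $dD\alpha=-1$, the variable $u=D(y_0-\mu_1)/\alpha$ of Lemma~\ref{lem:local} equals
$$u=-Y^2+O_3(|\alpha|^{1/2}).$$
In particular $|u|\le5$. Also $x_0=F(x,y,\mu)$ has bounded $C^3$-norm in $(X,Y,M)$, and $\|x_0\|<b$.
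Lemma~\ref{lem:local} now gives
$$\bar X=|\alpha|^{-5/2}x_k=O_3(|\alpha|^{1/2}),\qquad
\bar Y=u+M+O_3(\alpha)=M-Y^2+O_3(|\alpha|^{1/2}),$$
which is (\ref{eq:parabola}). \hfill$\square$

\end{document}
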